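\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Isom}{\mathrm{Iso}}
\newcommand{\inv}{^{-1}}
\newcommand{\defin}[1]{\textbf{\textit{#1}}}
\def\pmp{p.m.p.\@}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title{Mixing and isometric orbit equivalence:\\ a proof by counting colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joseph proved that a mixing action of a non-abelian free group can be isometric orbit equivalent to a non-mixing one. His proof relies on the Howe--Moore property of the automorphism group of a regular tree. We give a short, self-contained proof, in which a count of colorings of finite subtrees reduces mixing to the positivity of the fourth power of an explicit stochastic matrix. The same count recovers his characterization of the finite index subgroups that give rise to mixing actions.
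\end{abstract}

\noindent\textbf{MSC:} 37A15, 37A20, 37A25.\\
\textbf{Keywords:} Isometric orbit equivalence, mixing, free groups, graphings, non-backtracking walks.

\tableofcontents

\section{Introduction}

This article gives an elementary proof that the graphing of a free group action does not determine whether the action is mixing. Let $\Gamma$ be a group with a fixed finite symmetric generating set $S$ not containing $1$, and let $\Gamma\curvearrowright^\alpha(X,\mu)$ be a probability-measure preserving (\pmp) action on a standard probability space. The \defin{graphing} of $\alpha$ is the graph on $X$ in which the neighbors of $x$ are the points $\alpha(s)x$, $s\in S$. The action is \defin{mixing} if $\mu(A\cap\alpha(\gamma)B)\to\mu(A)\mu(B)$ as $\gamma\to\infty$, for all measurable sets $A$ and $B$. The following notion is due to Joseph \cite{Jos}.

\begin{df}
Two \pmp{} actions of groups with fixed generating sets are \defin{isometric orbit equivalent} if some isomorphism of the probability spaces maps almost every connected component of the first graphing isometrically onto a connected component of the second.
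\end{df}

In particular, two actions on the same space with the same graphing are isometric orbit equivalent.

Joseph showed that this relation is rigid when the Cayley graph has countably many automorphisms. In that case, an essentially free action that is isometric orbit equivalent to an essentially free mixing action is isomorphic to it \cite[Thm.~1.3]{Jos}. This applies to $\Z^d$, although for $d\geq2$ bounded orbit equivalence does not preserve mixing, by work of Fieldsteel and Friedman \cite{FF}. He then showed that the free group $\F_d$, with its standard generators $S=\{x_1^{\pm1},\dots,x_d^{\pm1}\}$, behaves differently. This is the theorem we reprove.

\begin{thm}[{Joseph \cite[Thm.~1.4]{Jos}}]\label{thm.main}
For every $d\geq2$, the group $\F_d$ has two ergodic, essentially free \pmp{} actions $\alpha$ and $\beta$ which are isometric orbit equivalent, with $\beta$ mixing and $\alpha$ not mixing.
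\end{thm}

The proof in \cite{Jos} takes place on homogeneous spaces of the locally compact group $\Isom(\F_d)$ of automorphisms of the Cayley tree. The equivalence is built from length-preserving cocycles. Mixing is obtained by studying the ergodicity of an index two subgroup of $\Isom(\F_d)$ and applying the Howe--Moore property of that subgroup, a theorem of Lubotzky and Mozes \cite{LM} and of Pemantle \cite{Pem}.

Our proof, in Section~\ref{sec.concrete}, uses no Haar measure, no cocycle and no Howe--Moore theorem. Color the tree at random by the residues modulo $2d+1$, so that every ball of radius one shows each color once. The shift $\beta$ moves the root along the edge named $x_i$, while $\alpha$ moves it to the neighbor whose color is larger by $i$. The two graphings are equal, and the color of the root is a finite factor of $\alpha$. On the other hand, two distant balls interact only through the colors on the path that joins them, and this sequence of colors is a finite Markov chain which forgets its starting point. So $\beta$ is mixing.

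Joseph deduces Theorem~\ref{thm.main} from a more precise result, which also follows from our count. For a finite index subgroup $\Lambda\leq\F_d$, the group $\Isom(\F_d)$ acts on $\Lambda\backslash\Isom(\F_d)$ by $g\cdot\Lambda f=\Lambda fg\inv$. We equip this space with its unique invariant probability measure. (It is denoted by $\Isom(\F_d)/\Lambda$ in \cite{Jos}.)

\begin{thm}[{Joseph \cite[Thm.~5.7 and Cor.~5.8]{Jos}}]\label{thm.general}
Let $d\geq2$ and let $\Lambda\leq\F_d$ have finite index. The following are equivalent.
\begin{enumerate}[(i)]
\item The action $\Isom(\F_d)\curvearrowright\Lambda\backslash\Isom(\F_d)$ is mixing.
\item The action $\F_d\curvearrowright\Lambda\backslash\Isom(\F_d)$ is mixing.
\item $\Lambda$ contains an element of odd length.
\end{enumerate}
Moreover, the action in (ii) is always isometric orbit equivalent to the diagonal action of $\F_d$ on $(\F_d\backslash\Isom(\F_d))\times(\Lambda\backslash\F_d)$, which is not mixing if $\Lambda\neq\F_d$.
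\end{thm}

We prove this in Section~\ref{sec.general}. Appendix~\ref{app}, which is independent of the rest, gives short proofs of the existence and rigidity theorems of \cite{Jos}.

Several ingredients come from earlier work. For $d=2$, our pair of actions is Joseph's illustration in \cite[Sec.~5.3]{Jos}, where mixing is deduced from Theorem~\ref{thm.general}, and hence from the Howe--Moore property. (The text there speaks of proper colorings. The second action requires the stronger condition used here, which the figure there satisfies.) The uniformly random covering of a graph by a tree appears in Backhausz, Szegedy and Vir\'ag \cite[Sec.~3]{BSV}, who express the correlation of two vertices through non-backtracking walks. Backhausz, Gerencs\'er, Harangi and Vizer \cite{BGHV} use the non-backtracking operator to control distant parts of factor of i.i.d.\ processes. The convergence of the non-backtracking walk on a finite graph is well known \cite{ABLS,Kem}, and we prove what we need of it. Our contribution is the direct proof of the two theorems from the identity \eqref{eq.key} below.

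\section{Preliminaries}

Fix $d\geq2$. Let $T$ be the $2d$-regular tree with vertex set $\F_d$ and edges $\{\gamma,\gamma s\}$, $s\in S$. We write $|v|$ for the distance from $1$ to $v$. The group $\F_d$ embeds in $\Isom(\F_d)$ by left multiplication. An automorphism $g$ leaves every compact subset of $\Isom(\F_d)$ exactly when $|g(1)|\to\infty$, and this is the meaning of $g\to\infty$ in the definition of mixing. A \defin{subtree} is a nonempty connected subgraph of $T$.

We will use the convergence theorem for finite Markov chains in the following form.

\begin{lem}\label{lem.doeblin}
Let $P$ be a doubly stochastic matrix indexed by a finite set $E$. If all entries of some power $P^k$ are positive, then $P^n(e,e')\to1/|E|$ for all $e,e'\in E$.
\end{lem}

\begin{proof}
Let $\delta$ be the least entry of $P^k$. Applying $P$ to a real function on $E$ preserves its mean and does not increase its oscillation $\max-\min$. Applying $P^k$ multiplies the oscillation by at most $1-\delta|E|$. So $P^n\varphi$ converges to the mean of $\varphi$ for every $\varphi$.
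\end{proof}

\section{A concrete isometric orbit equivalence for $\F_d$}\label{sec.concrete}

\subsection{Rainbow colorings}

A coloring of the vertices of a subtree $F$ by $\Z/(2d+1)\Z$ is \defin{rainbow} if any two vertices at distance $1$ or $2$ have different colors. Let $R(F)$ be the set of rainbow colorings of $F$, and let $X\coloneqq R(T)$, a compact metrizable space. The group $\Isom(\F_d)$ acts on $X$ by $gc\coloneqq c\circ g\inv$. For $a\in R(F)$, let $[a]$ be the set of $c\in X$ that extend $a$.

\begin{lem}\label{lem.measure}
There is an $\Isom(\F_d)$-invariant probability measure $\mu$ on $X$ such that $\mu([a])=1/|R(F)|$ for every finite subtree $F$ and every $a\in R(F)$.
\end{lem}

\begin{proof}
Let $w\notin F$ be adjacent to $v\in F$. To extend a rainbow coloring of $F$ to $w$, we must avoid exactly the colors of $v$ and of its neighbors in $F$, and these are distinct. So the number of extensions is $2d-\deg_F(v)\geq1$, whatever the coloring. Adding one vertex at a time, we see that the uniform measures on the sets $R(F)$ are compatible with restriction. By Kolmogorov's theorem they are the marginals of a unique measure $\mu$. It is invariant because $|R(gF)|=|R(F)|$.
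\end{proof}

Let $\beta$ be the restriction to $\F_d$ of this action on $(X,\mu)$.

\subsection{The shift is mixing}

Let $E$ be the set of ordered pairs of distinct colors. Define a doubly stochastic matrix $P$ on $E$ by
\[P\big((i,j),(j,k)\big)\coloneqq\frac1{2d-1}\quad\text{if }k\notin\{i,j\},\]
all other entries being zero. Consider a path with $n+1$ edges. The number of its rainbow colorings that begin with the pair $e$ and end with the pair $e'$ is $(2d-1)^nP^n(e,e')$.

\begin{lem}\label{lem.four}
For all $e,e'\in E$, we have $P^n(e,e')\to1/|E|$.
\end{lem}

\begin{proof}
Let $e=(i,j)$ and $e'=(k,l)$. As there are at least five colors, we can choose $p\notin\{i,j,k\}$ and then $q\notin\{j,p,k,l\}$. The sequence $i,j,p,q,k,l$ is rainbow, so $P^4(e,e')>0$ and Lemma~\ref{lem.doeblin} applies.
\end{proof}

\begin{prop}\label{prop.mixing}
The action $\Isom(\F_d)\curvearrowright(X,\mu)$ is mixing, and hence so is $\beta$.
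\end{prop}

\begin{proof}
Let $F$ be the ball of radius $r\geq1$ around $1$, and let $g\in\Isom(\F_d)$ satisfy $m\coloneqq|g(1)|>2r$. Write $v_0,\dots,v_m$ for the geodesic from $1$ to $g(1)$, and let $L$ be the path $v_{r-1},\dots,v_{m-r+1}$. It has $n+1$ edges, where $n\coloneqq m-2r+1$. It meets $F$ in its first edge and $gF$ in its last edge. For $a\in R(F)$ and $b\in R(gF)$, let $e_a,e_b\in E$ be the pairs of colors that $a$ and $b$ give to these two edges, read along $L$.

The vertices $v_r$ and $v_{m-r}$ are leaves of $F$ and $gF$ respectively. So every path of length at most $2$ in the subtree $F\cup L\cup gF$ lies in one of the three pieces, and a coloring of this subtree is rainbow if and only if it is rainbow on each piece. Hence exactly $(2d-1)^nP^n(e_a,e_b)$ of its rainbow colorings extend both $a$ and $b$. By Lemma~\ref{lem.measure},
\[\mu([a]\cap[b])=\kappa\,P^n(e_a,e_b),\]
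where $\kappa$ does not depend on $a$ or $b$. To find $\kappa$, sum over $b$. By Lemma~\ref{lem.measure} again, $e_b$ takes each value $|R(gF)|/|E|$ times, so $1/|R(F)|=\kappa|R(gF)|/|E|$. Therefore
\begin{equation}\label{eq.key}
\mu([a]\cap[b])=|E|\,P^n(e_a,e_b)\,\mu([a])\,\mu([b]).
\end{equation}

If $A,B\subseteq X$ depend only on the colors in $F$, then $gB$ depends only on the colors in $gF$, and summing \eqref{eq.key} gives
\[|\mu(A\cap gB)-\mu(A)\mu(B)|\leq\max_{e,e'\in E}\big||E|\,P^n(e,e')-1\big|.\]
By Lemma~\ref{lem.four}, this tends to $0$ as $|g(1)|\to\infty$. As $r$ varies, such sets approximate every measurable set in measure, which proves mixing.
\end{proof}

\subsection{The second action}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\pi:\F_d\to\Z/(2d+1)\Z$ be the homomorphism with $\pi(x_i)=i$. It maps $S$ bijectively onto the nonzero residues. For $c\in X$, the $2d$ neighbors of $1$ carry the $2d$ colors other than $c(1)$. So for each $s\in S$ there is a unique $t=t(s,c)\in S$ such that
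\[c(t)=c(1)+\pi(s),\]
and $s\mapsto t(s,c)$ is a permutation of $S$. Put $\alpha(s)c\coloneqq\beta(t\inv)c$. This is the coloring $c'$ given by $c'(v)=c(tv)$. Since $c'(t\inv)=c(1)=c'(1)+\pi(s\inv)$, we have
\begin{equation}\label{eq.back}
t(s\inv,\alpha(s)c)=t(s,c)\inv.
\end{equation}
Thus $\alpha(s)$ is a bijection with inverse $\alpha(s\inv)$. It preserves $\mu$, because it agrees with some $\beta(t\inv)$ on each piece of a finite clopen partition. As $\F_d$ is free, we obtain a \pmp{} action $\alpha$.

By construction, $\{\alpha(s)c\colon s\in S\}=\{\beta(s)c\colon s\in S\}$ for every $c$. So $\alpha$ and $\beta$ have the same graphing, and are isometric orbit equivalent. The action $\beta$ is mixing by Proposition~\ref{prop.mixing}, hence ergodic, and $\alpha$ is ergodic because it has the same orbits. But $\alpha(x_1)$ adds $1$ to the color of the root. So the set $\{c\colon c(1)=0\}$, of measure $1/(2d+1)$, is invariant under $\alpha(x_1^{2d+1})$, and $\alpha$ is not mixing.

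Finally, we check freeness. For $\gamma\neq1$ and a color $i$, the set $\{c\colon\beta(\gamma)c=c,\ c(1)=i\}$ is invariant under $\beta(\gamma)$ and is not conull, so it is null by mixing. Thus $\beta$ is essentially free. If $\gamma=s_k\cdots s_1$ is a reduced word, then $\alpha(\gamma)c=\beta(t_k\inv\cdots t_1\inv)c$, where $t_j=t(s_j,\alpha(s_{j-1}\cdots s_1)c)$. By \eqref{eq.back}, $t_{j+1}=t_j\inv$ would force $s_{j+1}=s_j\inv$. So the new word is reduced too, and $\alpha$ is free wherever $\beta$ is.
\end{proof}

\section{The case of an arbitrary finite index subgroup}\label{sec.general}

A rainbow coloring of $T$ is a covering map onto the complete graph on $2d+1$ vertices, which is the Schreier graph of $\ker\pi$. We now replace $\ker\pi$ by any finite index subgroup $\Lambda\leq\F_d$.

The \defin{Schreier graph} $\Sigma\coloneqq\Lambda\backslash T$ has vertex set $Q\coloneqq\Lambda\backslash\F_d$ and set of directed edges $E\coloneqq Q\times S$. The edge $e=(q,s)$ goes from $q$ to $qs$, and its reverse is $\bar e\coloneqq(qs,s\inv)$. Loops and multiple edges are allowed. A \defin{successor} of $e$ is an edge other than $\bar e$ that starts where $e$ ends. Put $P(e,e')\coloneqq1/(2d-1)$ if $e'$ is a successor of $e$, and $P(e,e')\coloneqq0$ otherwise. The matrix $P$ is doubly stochastic. The next lemma replaces Lemma~\ref{lem.four}.

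\begin{lem}\label{lem.nb}
If $\Sigma$ is not bipartite, then $P^n(e,e')\to1/|E|$ for all $e,e'\in E$.
\end{lem}

\begin{proof}
Suppose that $P\varphi=z\varphi$ with $|z|=1$ and $\varphi\neq0$. The two sides of the pointwise inequality $|P\varphi|^2\leq P(|\varphi|^2)$ have the same sum over $E$, so equality holds everywhere. This means that $\varphi$ is constant on the successors of each edge $e$, with value $z\varphi(e)$. Two edges with the same origin are both successors of the reverse of a third, so $\varphi(q,s)=h(q)$ depends only on $q$. Then $h(qs)=zh(q)$ for all $q$ and $s$. Using $s$ and then $s\inv$, we get $z=\pm1$. As $\Sigma$ is connected and not bipartite, $z=1$ and $h$ is constant.

Hence, on the $P$-invariant space of functions with sum zero, all eigenvalues of $P$ have modulus less than $1$. So $P^n\to0$ on that space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.general}]
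For a subtree $F$, let $R(F)$ now be the set of graph morphisms $F\to\Sigma$ that are injective on the edges leaving each vertex, and let $X\coloneqq R(T)$. The proofs of Lemma~\ref{lem.measure} and Proposition~\ref{prop.mixing} used three combinatorial facts, which remain true.
\begin{itemize}
\item[--] An element of $R(F)$ has $2d-\deg_F(v)$ extensions to a new neighbor of $v\in F$, one for each unused edge at the image of $v$.
\item[--] Membership in $R(F)$ can be tested on paths of length at most $2$.
\item[--] If $L$ is a path with $n+1$ edges, then $(2d-1)^nP^n(e,e')$ elements of $R(L)$ send its first edge to $e$ and its last edge to $e'$.
\end{itemize}
So $X$ carries an invariant probability measure $\mu$ with uniform marginals, and \eqref{eq.key} holds.

The elements of $X$ are the covering maps $T\to\Sigma$. Let $p$ be the quotient map. By lifting, each of them equals $p\circ f$ for some $f\in\Isom(\F_d)$, which is unique up to left multiplication by the deck group $\Lambda$. This identifies $X$ equivariantly with $\Lambda\backslash\Isom(\F_d)$, and $\mu$ with its invariant probability measure.

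Assume (iii). Then $\Sigma$ has a closed walk of odd length, so it is not bipartite, and (i) follows from \eqref{eq.key} and Lemma~\ref{lem.nb} as in Proposition~\ref{prop.mixing}. Clearly (i) implies (ii). If (iii) fails, then the cosets of even words and of odd words form a bipartition of $\Sigma$. The set of $c\in X$ such that $c(1)$ is an even coset has measure $1/2$ and is invariant under $x_1^2$, so (ii) fails.

For the last assertion, let $K\leq\Isom(\F_d)$ be the stabilizer of $1$, a compact group. Every point of $\Lambda\backslash\Isom(\F_d)$ is of the form $\Lambda\gamma f$ for a unique pair $(f,\Lambda\gamma)\in K\times Q$. In these coordinates $\mu$ is the product of the Haar and uniform measures, since it is $K$-invariant and its marginal on $Q$ is uniform. Likewise, $\F_d\backslash\Isom(\F_d)$ is identified with $K$. Inversion preserves the Haar measure of $K$, so
\[\Psi(\Lambda\gamma f)\coloneqq(\F_df\inv,\Lambda\gamma)\]
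is an isomorphism of probability spaces onto $(\F_d\backslash\Isom(\F_d))\times Q$. For $t\in S$, put $s\coloneqq f(t)\inv\in S$. Then $sft\in K$ and $t\inv\cdot\Lambda\gamma f=\Lambda\gamma s\inv(sft)$, whence
\[\Psi(t\inv\cdot\Lambda\gamma f)=(\F_df\inv s\inv,\Lambda\gamma s\inv)=s\cdot\Psi(\Lambda\gamma f).\]
As $t$ runs over $S$, so does $s$. Thus $\Psi$ is an isomorphism between the two graphings. If $\Lambda\neq\F_d$, the diagonal action has the nontrivial finite factor $Q$, so it is not mixing.
\end{proof}

\appendix
\section{Existence and rigidity}\label{app}

The other two theorems on isometric orbit equivalence in the introduction of \cite{Jos} can also be read off from two labelings of one graphing. Here we only shorten the arguments of \cite{Jos}, the second of which is modeled on Furman \cite{Fur}. Let $\Gamma$ and $\Lambda$ be groups with fixed finite symmetric generating sets $S_\Gamma$ and $S_\Lambda$ not containing $1$.

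\begin{thm}[{\cite[Thm.~1.2]{Jos}}]
The groups $\Gamma$ and $\Lambda$ have isometric orbit equivalent, essentially free \pmp{} actions if and only if their Cayley graphs are isomorphic.
\end{thm}

\begin{proof}
Almost every component of the graphing of an essentially free action is a copy of the Cayley graph, which gives one direction. Conversely, use an isomorphism to carry the labeling of directed edges by $S_\Lambda$ over to the Cayley graph of $\Gamma$. The stabilizer of this labeling in $\Isom(\Gamma)$ is a copy of $\Lambda$ acting simply transitively on vertices, hence a cocompact lattice. So its orbit $\mathcal L$ carries an invariant probability measure. The shift action $\alpha$ of $\Gamma$ on $\mathcal L\times[0,1]^\Gamma$ is \pmp{} and essentially free.

For $s\in S_\Lambda$, let $\beta(s)$ move the root along the edge labeled $s\inv$. That is, $\beta(s)(\ell,\omega)\coloneqq\alpha(t\inv)(\ell,\omega)$, where $t\in S_\Gamma$ is determined by $\ell(1,t)=s\inv$. A path is closed exactly when the product of its labels is trivial in $\Lambda$. So $\beta$ extends to an action of $\Lambda$, which is free wherever $\alpha$ is. It agrees piecewise with $\alpha$, so it is \pmp{}, and it has the same graphing.
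\end{proof}

\begin{thm}[{\cite[Thm.~1.3]{Jos}}]
Suppose that $\Isom(\Gamma)$ is countable, and let $\alpha$ and $\beta$ be isometric orbit equivalent, essentially free \pmp{} actions of $\Gamma$ and $\Lambda$. Then there are isomorphic finite index subgroups $\Gamma_0\leq\Gamma$ and $\Lambda_0\leq\Lambda$ whose actions on some invariant sets of positive measure are isomorphic. If every finite index subgroup of $\Gamma$ acts ergodically, then $\Gamma\simeq\Lambda$ and $\alpha$ is isomorphic to $\beta$.
\end{thm}

\begin{proof}
We may assume that $\alpha$ and $\beta$ are free actions on one space, with the same graphing. For each point $x$, the formula $\alpha(\gamma)\inv x=\beta(\sigma_x(\gamma))\inv x$ defines an isomorphism $\sigma_x$ of Cayley graphs with $\sigma_x(1)=1$. There are finitely many such isomorphisms, because the stabilizer of $1$ in $\Isom(\Gamma)$ is a countable compact group, hence finite. If $y=\alpha(\gamma)\inv x=\beta(\lambda)\inv x$, then $\sigma_y(\delta)=\lambda\inv\sigma_x(\gamma\delta)$. So $\sigma_y$ is determined by $\sigma_x$ together with either $\gamma$ or $\lambda$, and both actions permute the fibers of $x\mapsto\sigma_x$.

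Choose a fiber $X_0=\{x\colon\sigma_x=f\}$ of positive measure. Its stabilizers $\Gamma_0\leq\Gamma$ and $\Lambda_0\leq\Lambda$ have finite index. On $X_0$ we have $\alpha(\gamma)\inv=\beta(f(\gamma))\inv$ for every $\gamma\in\Gamma$. Hence $f(\Gamma_0)=\Lambda_0$, and by freeness $f$ restricts to a group isomorphism, under which the two actions on $X_0$ coincide. If $\Gamma_0$ acts ergodically, then $X_0$ is the only fiber of positive measure, so $\Gamma_0=\Gamma$ and $\Lambda_0=\Lambda$.
\end{proof}

\end{document}
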